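\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Geodesic foliations of sublinear divergence]{Geodesic foliations of sublinear divergence in Riemannian planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Knieper conjectured, and Ge recently proved, that a plane without conjugate points is flat if it is foliated by geodesics at finite Hausdorff distance from one another. We let the leaves diverge. The plane is still flat if the distance $w(t)$ between any two leaves satisfies $\int w^{-2}dt=\infty$ at both ends. It need not be flat if $w(t)=o(t)$. In that case we prove that the area of a ball of radius $r$, divided by $\pi r^2$, converges either to $1$ or to $1+1/k$ for a positive integer $k$, and that all these values occur.
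\end{abstract}
\maketitle

\section{Introduction}

By a \emph{plane without conjugate points} we mean a complete, simply connected Riemannian surface on which no nonzero Jacobi field vanishes twice. Since E.~Hopf's proof that a two-torus without conjugate points is flat \cite{Hop48}, a recurring question has been how much of the rigidity of nonpositive curvature survives under this weaker assumption. The flat strip theorem does not survive: Burns \cite{Bur92} found two geodesics at finite Hausdorff distance that bound a non-flat strip. Burns and Knieper \cite{BK91} proposed a global substitute.

\begin{conj}
A plane without conjugate points that is foliated by geodesics at pairwise finite Hausdorff distance is flat.
\end{conj}

Ge and Guijarro \cite{GG23} proved this for planes that admit total curvature, and showed that visibility planes carry no such foliation. Chen and Ge \cite{CG26} then proved that the parallel postulate characterizes the Euclidean plane. Building on their work, Ge \cite{Ge26} settled the conjecture. He showed that almost every geodesic crosses a given leaf, and that the existence of such a common transversal implies flatness.

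In this paper we ask how fast the leaves may diverge. Geodesics have unit speed throughout. Our first result extends the conjecture to leaves that diverge like $\sqrt{t\log t}$, for example.

\begin{theorem}\label{thm:flat}
Let $M$ be a plane without conjugate points with a geodesic foliation. Suppose that any two distinct leaves $\gamma,\sigma$ satisfy
\[
\int_0^\infty\frac{dt}{d(\gamma(t),\sigma)^2}=\int_{-\infty}^0\frac{dt}{d(\gamma(t),\sigma)^2}=\infty .
\]
Then $M$ is flat.
\end{theorem}

One would expect the optimal hypothesis to be \emph{sublinear divergence}: for any two leaves,
\begin{equation}\label{eq:sub}
\liminf_{t\to+\infty}\frac{d(\gamma(t),\sigma)}{|t|}=\liminf_{t\to-\infty}\frac{d(\gamma(t),\sigma)}{|t|}=0 .
\end{equation}
This suffices in nonpositive curvature, by convexity. It is also the analogue of the optimal condition under which Bangert and Emmerich \cite{BE13} proved that cylinders without conjugate points are flat. The expectation turns out to be false, and what takes its place is a quantization of the \emph{area ratio}
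\[
\nu(M)=\lim_{r\to\infty}\frac{\Area B(p,r)}{\pi r^2}\in[1,\infty].
\]
This limit exists by \cite{CG26}, and $\nu(M)=1$ if and only if $M$ is flat \cite[Theorem~1]{BE13}.

\begin{theorem}\label{thm:quant}
If a plane $M$ without conjugate points has a geodesic foliation satisfying \eqref{eq:sub}, then either $M$ is flat or $\nu(M)=1+1/k$ for some integer $k\ge1$.
\end{theorem}

\begin{theorem}\label{thm:example}
For every integer $k\ge1$ and every $a\in(0,1)$ there is a smooth plane $M$ without conjugate points, with $\nu(M)=1+1/k$, carrying a smooth geodesic foliation whose leaves satisfy
\[
d(\gamma(t),\sigma(t))=O\bigl(|t|/(\log|t|)^{a}\bigr)\qquad\text{as }|t|\to\infty .
\]
\end{theorem}

Thus the list in Theorem~\ref{thm:quant} is exact. The implied constant in Theorem~\ref{thm:example} depends on the two leaves; a suitably uniform sublinear bound does force flatness (Remark~\ref{rem:uniform}). We do not know whether rates between those of Theorems~\ref{thm:flat} and~\ref{thm:example}, such as $O(|t|^{2/3})$, force flatness.

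The examples show that a sector can have a definite opening at a large scale and still close up later. The main step is to decide which sectors can do so. For this we count half-planes. Fix $p\in M$ and identify the unit circle of $T_pM$ with $\R/2\pi\Z$.

\begin{definition}
The \emph{shadow} $V(\ell)$ of a complete geodesic $\ell\not\ni p$ is the set of directions at $p$ whose rays meet $\ell$. It is an open arc of length at most $\pi$. Its lifts to intervals of $\R$ are also called shadows.
\end{definition}

\begin{theorem}\label{thm:count}
Let $M$ be any plane without conjugate points, and let $N(n)$ be the supremum of the number of pairwise disjoint shadows contained in $[0,2\pi n]$. Then for every integer $n\geq1$,
\[
2n\,\nu(M)-1\le N(n)\le 2n\,\nu(M).
\]
\end{theorem}

In particular, $\nu(M)\le\pi/\alpha$ if all shadows have length at least $\alpha$. The case $\alpha=\pi$ says that a plane without conjugate points is flat once Playfair's axiom holds at a \emph{single} point.

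Section~\ref{sec:shadows} studies shadows and proves Theorem~\ref{thm:count}. Section~\ref{sec:strips} treats the strip between two leaves, and Section~\ref{sec:example} constructs the metrics of Theorem~\ref{thm:example}. The proofs are completed in Section~\ref{sec:proofs}.

\subsection{Known facts about planes without conjugate points}
From now on $M$ is a plane without conjugate points. Every complete geodesic minimizes distance and is called a \emph{line}. Distinct lines meet at most once, and then transversally. Open and closed half-planes are convex. We write $c_\xi$ for the ray from $p$ with direction $\xi$. For a line $\ell\not\ni p$, we write $H(\ell)$ for the closed half-plane bounded by $\ell$ that does not contain $p$. Lines with disjoint shadows have disjoint half-planes $H(\ell)$.

Let $m$ be the measure on oriented lines for which $dm\,dt$ is the Liouville measure. We use three formulas of integral geometry; see \cite[Section~2 and Lemma~5.3]{CG26}. The lines crossing a segment $[x,y]$ have measure $4d(x,y)$. Next,
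\begin{multline}\label{eq:four}
m\{\text{lines crossing }[x,y]\text{ and }[x',y']\}\\
\ge2\,|d(x,x')+d(y,y')-d(x,y')-d(y,x')|.
\end{multline}
Finally, let $\mathcal H$ be a Borel family of oriented lines, and let $I_x$ be the set of their velocity vectors at $x$. Then
\begin{equation}\label{eq:pairs}
(m\times m)\{\text{crossing pairs in }\mathcal H^2\}=\int_M\int_{I_x}\int_{I_x}|\sin\angle(v,v')|\,dv\,dv'\,dx .
\end{equation}

Let $\Gamma_r$ be the set of lines meeting $B(p,r)$. Each spends time at most $2r$ in this ball, so $m(\Gamma_r)\ge\pi\Area B(p,r)/r$. Let $C_\Theta$ be the Euclidean cone of total angle $\Theta$, with vertex $o$ and polar coordinates $(\rho,\theta)$.

\begin{theorem}[{\cite[Propositions 2.1, 3.1, 3.2, 6.1 and Theorem 4.1]{CG26}}]\label{thm:CG}
Two lines drawn independently from $\Gamma_r$ with law $m/m(\Gamma_r)$ cross with probability at most $32r^2/\Area B(p,r)$.

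If $\liminf_{r\to\infty}r^{-2}\Area B(p,r)<\infty$, then the limit $\nu(M)$ exists, and with $\Theta=2\pi\nu(M)$ the following hold.
\begin{enumerate}
\item There is $C_M$ such that $\Area B(x,r)\le C_Mr^2$ for all $x$ and $r$.
\item As $r\to\infty$, $(M,d/r,p)$ converges to $(C_\Theta,o)$ in the pointed Gromov--Hausdorff sense.
\item If $X(r,T)$ is the measure of the set of pairs in $\Gamma_r^2$ that cross outside $B(p,Tr)$, then $\lim_{T\to\infty}\limsup_{r\to\infty}r^{-2}X(r,T)=0$.
\end{enumerate}
\end{theorem}

\section{Shadows and the asymptotic cone}\label{sec:shadows}

\subsection{Infinite area ratio}
The estimate for separating lines in the next proof comes from \cite[Proposition~3.2]{Ge26}.

\begin{lemma}\label{lem:infinite}
If $\nu(M)=\infty$, then for every $n$ there are $n$ lines with pairwise disjoint shadows.
\end{lemma}

\begin{proof}
Draw $n$ lines independently from $\Gamma_r$. Almost surely they are distinct and miss $p$. If the shadows of two of them overlap, then either they cross or one separates $p$ from the other. A line separating $p$ from a given $\ell\in\Gamma_r$ crosses the shortest segment from $p$ to $\ell$, which happens with probability at most $4r/m(\Gamma_r)$. By Theorem~\ref{thm:CG}, the probability that some two shadows overlap is therefore at most $\binom n2(32+8/\pi)r^2/\Area B(p,r)$. This tends to $0$.
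\end{proof}

\subsection{Angles at a given scale}
Assume now that $\Theta=2\pi\nu(M)<\infty$. We first put the convergence to the cone in polar form.

\begin{lemma}\label{lem:polar}
There are increasing homeomorphisms $\vartheta_r:\R\to\R$ with $\vartheta_r(\xi+2\pi)=\vartheta_r(\xi)+\Theta$ such that the maps
\[
\Phi_r:M\to C_\Theta,\qquad \Phi_r(c_\xi(t))=(t/r,\vartheta_r(\xi)),
\]
satisfy, for every $L$,
\[
\lim_{r\to\infty}\ \sup_{x,y\in B(p,Lr)}\bigl|d(\Phi_rx,\Phi_ry)-d(x,y)/r\bigr|=0 .
\]
\end{lemma}

\begin{proof}
Fix $L$, a large integer $n$, and a sequence $r_i\to\infty$. For $j\in\Z/n\Z$, choose directions $\xi_j=\xi_j(i)$ such that $x_j=c_{\xi_j}(r_i)$ converges to $(1,j\Theta/n)$ under Theorem~\ref{thm:CG}(2). The rays $c_{\xi_j}$ converge to radial rays, and the segments $[x_j,x_{j+1}]$ converge to chords.

For large $i$, the segment $[x_j,x_{j+1}]$ therefore misses every $c_{\xi_l}$ with $l\ne j,j+1$. The directions of its points form an arc from $\xi_j$ to $\xi_{j+1}$ containing no other $\xi_l$. Hence these $n$ arcs tile the circle in cyclic order, which we may take to be positive after reflecting the cone.

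Let $\vartheta_{r_i}$ be affine on each arc and send $\xi_j$ to $j\Theta/n$. A ray with direction in the $j$th arc meets $[x_j,x_{j+1}]$, so any limit of such rays is a radial ray through the $j$th chord. Thus the supremum in the statement is at most $2L\Theta/n+o(1)$. The sequence was arbitrary, so the bound $3L\Theta/n$ can be achieved for all large $r$. Now let $L\to\infty$ and $n/L\to\infty$ slowly with $r$.
\end{proof}

For an interval $I$ with endpoints $\xi\le\zeta$, put
\[
\mu_r(I)=\vartheta_r(\zeta)-\vartheta_r(\xi).
\]
This is the angle of $I$ at scale $r$. We use the same notation for arcs of the circle.

Given $r_i\to\infty$, we say that geodesics $\ell_i$ \emph{converge} to $\ell$ if $\Phi_{r_i}(\ell_i(r_it))\to\ell(t)$ locally uniformly. Any sequence with $d(p,\ell_i(0))=O(r_i)$ has a subsequence converging to a minimizing geodesic of the cone. A line of the cone that misses $o$ develops onto a Euclidean line. It is determined by two of its points, and its shadow from $o$ has length $\pi$.

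A shadow depends on the whole line, so the next statement is not a formal consequence of this convergence. Its proof selects families of lines by pairs of short segments, as in \cite{CG26,Ge26}.

\begin{prop}\label{prop:converge}
If lines $\ell_i$ converge to a line $\ell$ that misses $o$, then the endpoints of $\vartheta_{r_i}(V(\ell_i))$, suitably lifted to $\R$, converge to those of the shadow of $\ell$.
\end{prop}

\begin{proof}
Arrange that $\ell(0)$ is the point nearest to $o$ and that $\theta$ increases from $-\pi$ to $0$ along $\ell$. For large $i$ the line $\ell_i$ misses $p$, and the angular coordinate $\theta_i(t)$ of $\Phi_{r_i}(\ell_i(r_it))$ is increasing. Clearly $\liminf\theta_i(+\infty)\ge0$. By symmetry between the two ends, it suffices to exclude that $\theta_i(+\infty)>\eps$ along a subsequence, for some $\eps\in(0,\pi/2)$.

Suppose this happens. Then $\ell_i$ meets the ray $c_i$ from $p$ with angular coordinate $\eps$ at a point $z_i$, and $d(p,z_i)/r_i\to\infty$. Let $\Delta_i$ be the solid triangle with vertices $p,\ell_i(0),z_i$. Let $c$ be the ray $\theta=\eps$ in the cone, and let $\Delta$ be the unbounded convex region bounded by $c$, $[o,\ell(0)]$ and $\ell([0,\infty))$. It lies in the sector $-\pi/2\le\theta\le\eps$, which we regard as a subset of $\R^2$.

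The triangle $\Delta_i$ is the union of the segments from $p$ to $[\ell_i(0),z_i]$. It follows that $\Phi_{r_i}(\Delta_i)$ eventually contains any compact subset of the interior of $\Delta$. Moreover, limits of points of $\Phi_{r_i}(\partial\Delta_i)$ lie on $\partial\Delta$.

Consider two pairs of segments in $\Delta$:
\begin{itemize}
\item[(A)] $\ell([1,1+h])$ and its translate by the unit vector of direction $\eps/3$;
\item[(B)] $c([1,1+h])$ and its translate by the unit vector of direction $2\eps/3$.
\end{itemize}
Fix $h$ so small that a ray starting on the first segment of a pair and meeting the second has direction in $(0,\eps/2)$ in case (A), and in $(\eps/2,\eps)$ in case (B). After their initial points, these rays stay in the interior of $\Delta$. No ray of type (A) meets one of type (B), because the radial ray $\theta=\eps/2$ separates them.

In $M$, replace the first segments by $\ell_i([r_i,(1+h)r_i])$ and $c_i([r_i,(1+h)r_i])$, and the second ones by segments converging to them. Let $\mathcal A_i$ and $\mathcal B_i$ be the families of lines crossing both segments of the respective pair. For opposite sides of a nondegenerate Euclidean parallelogram, the right side of \eqref{eq:four} is positive. Hence there are $b,L>0$ such that, for large $i$,
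\[
\mathcal A_i,\mathcal B_i\subset\Gamma_{Lr_i},\qquad m(\mathcal A_i),\,m(\mathcal B_i)\ge br_i .
\]

A line of $\mathcal A_i$ enters $\Delta_i$ through $\ell_i$ at distance $O(r_i)$ from $p$. By compactness it leaves outside $B(p,T_ir_i)$, where $T_i\to\infty$ does not depend on the line. It cannot meet $\ell_i$ twice, so it leaves through $c_i$. Likewise, a line of $\mathcal B_i$ enters through $c_i$ at distance $O(r_i)$ and leaves through $\ell_i$ outside $B(p,T_ir_i)$.

The endpoints of these two chords alternate along $\partial\Delta_i$, so the chords cross. Limit rays of types (A) and (B) are disjoint. Hence, for a possibly smaller sequence $T_i\to\infty$, all these crossings lie outside $B(p,T_ir_i)$. Thus $X(Lr_i,T_i/L)\ge b^2r_i^2$, contradicting Theorem~\ref{thm:CG}(3).
\end{proof}

Part (2) below is a counterpart of Shioya's theorem \cite{Shi96}, used in \cite{GG23}, that on a surface with total curvature ideal points more than $\pi$ apart are joined by a line.

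\begin{lemma}\label{lem:shadows}
\begin{enumerate}
\item If $\ell_r$ are lines with $d(p,\ell_r)=r$, then $\mu_r(V(\ell_r))\to\pi$ as $r\to\infty$.
\item Let $\eps>0$. For all large $r$, every interval $I$ with $\mu_r(I)\ge\pi+\eps$ contains a shadow.
\item For every fixed line $\ell\not\ni p$, we have $\liminf_{R\to\infty}\mu_R(V(\ell))\ge\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:converge} by compactness.

Suppose (2) fails for intervals $I_i$ and $r_i\to\infty$. After translating by multiples of $2\pi$ and passing to a subsequence, all the $\vartheta_{r_i}(I_i)$ contain a fixed neighborhood of some interval $[\theta_0,\theta_0+\pi]$. Take a line $\ell$ of the cone with shadow $(\theta_0,\theta_0+\pi)$. Let $\ell_i$ be the line through $\Phi_{r_i}^{-1}(\ell(0))$ and $\Phi_{r_i}^{-1}(\ell(1))$. Then $\ell_i$ converges to $\ell$, so its shadow lies in $I_i$ for large $i$. This is a contradiction.

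For (3), the two points of $\ell$ at distance $R$ from $p$ are $2R-O(1)$ apart. Their images under $\Phi_R$ lie on the unit circle at distance $2-o(1)$. Both arcs between the images therefore have length at least $\pi-o(1)$.
\end{proof}

\subsection{Counting shadows}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
If $\nu(M)=\infty$, apply Lemma~\ref{lem:infinite}; all but at most one of the shadows it provides lift to $[0,2\pi]$. Otherwise $\mu_r([0,2\pi n])=n\Theta$ for all $r$, and Lemma~\ref{lem:shadows}(3) gives $\pi N(n)\le n\Theta$. Conversely, let $q\ge1$ be an integer with $q\pi<n\Theta$. Cut $[0,2\pi n]$ into $q$ intervals of equal $\mu_r$-measure, with $r$ large. Lemma~\ref{lem:shadows}(2) gives $N(n)\ge q$.
\end{proof}

By winding several times around $p$, we can also control sectors of angle much smaller than $\pi$. This is the source of the quantization.

\begin{prop}\label{prop:persist}
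Let $q\ge1$ and $j\ge0$ be integers with $\delta=q\pi-j\Theta>0$, and let $\eps>0$. For all large $r$, every arc $J$ with $\mu_r(J)\ge\delta+\eps$ satisfies
\[
\liminf_{R\to\infty}\mu_R(J)\ge\delta .
\]
\end{prop}

\begin{proof}
Lift $J$ to $[\xi,\zeta]$ and put $I=[\xi,\zeta+2\pi j]$. Then $\mu_R(I)=\mu_R(J)+j\Theta$ for every $R$. In particular $\mu_r(I)\ge q\pi+\eps$. By Lemma~\ref{lem:shadows}(2), applied with $\eps/q$, the interval $I$ contains $q$ disjoint shadows. By Lemma~\ref{lem:shadows}(3), $\liminf\mu_R(I)\ge q\pi$.
\end{proof}

\section{The strip between two lines}\label{sec:strips}

Let $\gamma,\sigma$ be disjoint lines and let $S$ be the closed convex strip between them. Assume that $p$ is an interior point of $S$, and put
\[
r_0=d(p,\gamma(0)),\qquad w(t)=d(\gamma(t),\sigma).
\]
Let $\tau_t\subset S$ be a shortest segment from $\gamma(t)$ to $\sigma$.

The shadows of $\gamma$ and $\sigma$ are disjoint. Their complement consists of two closed arcs $J_+$ and $J_-$, possibly single points, where $J_\pm$ contains the limiting direction of $\gamma(t)$ as $t\to\pm\infty$. These are the directions whose rays stay in $S$. Reversing $\gamma$ exchanges the two arcs.

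\begin{lemma}\label{lem:cut}
If $w(t)<t-r_0$, then $\tau_t$ meets every ray $c_\xi$ with $\xi\in J_+$.
\end{lemma}

\begin{proof}
The segment $\tau_t$ is too short to meet $[p,\gamma(0)]$. As it lies in $S$, it misses the whole ray from $p$ through $\gamma(0)$. The directions of its points thus form an arc that joins the direction of $\gamma(t)$ to $V(\sigma)$ and avoids the direction of $\gamma(0)$. Such an arc covers $J_+$.
\end{proof}

\begin{prop}\label{prop:sub}
Suppose that $\gamma,\sigma$ satisfy \eqref{eq:sub}.
\begin{enumerate}
\item The strip $S$ meets at most four members of any family of pairwise disjoint half-planes $H(\ell)$.
\item If $\nu(M)<\infty$, then $\liminf_{R\to\infty}\mu_R(J_\pm)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $t_n\to\infty$ with $w(t_n)=o(t_n)$.

(1) A half-plane that meets a line contains a ray of it. So at most two members of the family meet $\gamma$, and at most two meet $\sigma$. A fifth member $H$ meeting $S$ would lie in the interior of $S$. A ray from $p$ that enters $H$ stays there, so its direction lies in one of the two arcs, say $J_+$. By Lemma~\ref{lem:cut}, the segments $\tau_{t_n}$ meet this ray arbitrarily far out, and hence meet $H$. This is impossible, because their endpoints lie in the convex set $M\setminus H$.

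(2) Lemma~\ref{lem:cut} gives $d(c_\xi(t_n),\gamma(t_n))\le2w(t_n)+r_0=o(t_n)$ for all $\xi\in J_+$ and large $n$. By Lemma~\ref{lem:polar}, $\mu_{t_n}(J_+)\to0$. The same argument applies to $J_-$.
\end{proof}

Ge \cite[Section~2]{Ge26} shows that a strip of bounded width contains no sector by comparing areas. We count instead the crossings among lines trapped in the sector.

\begin{prop}\label{prop:width}
If $\nu(M)<\infty$ and $J_+$ is not a point, then $\int_0^\infty w^{-2}dt<\infty$.
\end{prop}

\begin{proof}
Choose distinct lines $\alpha_1,\alpha_2$ with $\alpha_1(0)=\alpha_2(0)=p$ whose positive rays bound a convex sector $W$, of angle less than $\pi$, with directions in $J_+$. Let $\mathcal H$ be the family of oriented lines that cross first $\alpha_2((-1,0))$ and then $\alpha_1((0,1))$. It is open and nonempty, and $0<m(\mathcal H)\le4$. Each of its lines enters $W$ at the second crossing. Having met both $\alpha_1$ and $\alpha_2$, it never leaves.

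Define $I_x$ as in \eqref{eq:pairs}. For fixed $v$, the set $\{v':|\sin\angle(v,v')|\le u\}$ has measure at most $2\pi u$. Taking $u=|I_x|/4\pi$ shows that the inner double integral in \eqref{eq:pairs} is at least $|I_x|^3/8\pi$. Therefore
\begin{equation}\label{eq:cube}
\int_M|I_x|^3\,dx\le8\pi\,m(\mathcal H)^2<\infty .
\end{equation}

Let $E=\{t\ge2r_0+4:w(t)\le t/2\}$. It suffices to bound $\int_Ew^{-2}dt$. For $t\in E$, Lemma~\ref{lem:cut} shows that $\tau_t$ meets both sides of $W$, and it does so outside $\overline B(p,1)$. So every line of $\mathcal H$ meets $\tau_t$, and spends time at least $2w(t)$ in $B_t=B(\gamma(t),2w(t))$. This means that $\int_{B_t}|I_x|\,dx\ge2w(t)m(\mathcal H)$. By H\"older's inequality and Theorem~\ref{thm:CG}(1),
\begin{equation}\label{eq:ball}
\int_{B_t}|I_x|^3\,dx\ge\frac{(2w(t)m(\mathcal H))^3}{(4C_Mw(t)^2)^2}=\frac{m(\mathcal H)^3}{2C_M^2\,w(t)} .
\end{equation}

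Fix $T$. Choose $t_1$ minimizing $w$ on $E\cap[0,T]$, and discard all $t$ with $|t-t_1|<4w(t)$. Repeat on the remaining compact set. Since $w$ is continuous and positive, the process exhausts $E\cap[0,T]$ after finitely many steps, and the balls $B_{t_j}$ are disjoint.

A point discarded at step $j$ satisfies $w(t)\ge\max\{w(t_j),|t-t_j|/4\}$. These points contribute at most $16/w(t_j)$ to $\int w^{-2}dt$. By \eqref{eq:cube} and \eqref{eq:ball}, the sum $\sum_j1/w(t_j)$ is bounded independently of $T$.
\end{proof}

\section{Planes with drifting rays}\label{sec:example}

\subsection{The metric}
Fix an integer $k\ge1$ and numbers $0<a<b<1$. Put $\Theta=2\pi(1+1/k)$. We use polar coordinates $r>0$, $\theta\in\R/\Theta\Z$, and write $s=\log r$. Choose a smooth convex function $f(r)=rA(s)$ with
\[
A=\frac k{k+1}\ \text{ for small }r,\qquad A=1-s^{-b}\ \text{ for large }r .
\]
This is possible because the two expressions agree at $s=(k+1)^{1/b}>2$, and $r(1-s^{-b})$ has positive second derivative in $r$ for $s>2$; one smooths the resulting convex corner.

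Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a parameter $s_1\ge2$, set
\[
\eta(s)=\frac as\,\chi\Bigl(\frac s{s_1}\Bigr),\qquad U(\theta)=-\frac{\sin2k\theta}{2k},
\]
and define
\begin{equation}\label{eq:metric}
g=dr^2+f(r)^2\Bigl(d\theta-\eta(s)U(\theta)\,\frac{dr}r\Bigr)^2 .
\end{equation}
The metric is Euclidean near the origin. It has the orthonormal frame
\[
e_1=\nabla r=\partial_r+r^{-1}\eta U\,\partial_\theta,\qquad e_2=f^{-1}\partial_\theta .
\]
So $r$ is the distance from the origin, and $g$ is complete. The area element is $f\,dr\,d\theta$, so the area ratio is $1+1/k$.

The rays from the origin solve $d\theta/ds=\eta U$ and drift towards the multiples of $\pi/k$. The drift creates curvature of both signs. A distant geodesic, however, sweeps out an angle close to $\pi$, which is a period of $U$, and so this curvature nearly cancels along it. We now show that the slow growth of $A$ outweighs what remains.

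The circles about the origin have geodesic curvature $(1+\lambda)/r$, where
\[
\lambda=\beta-\eta\cos2k\theta\ge-\tfrac12,\qquad\beta=A'/A\ge0 .
\]
The Riccati equation along $e_1$ gives $r^2K=-\lambda-\lambda^2-(\partial_s+\eta U\partial_\theta)\lambda$. In this section, implied constants are independent of $s_1$. For large $s$ we have $\beta,\eta=O(s^{-1})$ and $\beta',\eta'=O(s^{-2})$. Hence
\begin{equation}\label{eq:K}
r^2K=-\beta+\eta\cos2k\theta+O(s^{-2})=O(s^{-1}).
\end{equation}

The Hessian of $r^2/2$ has eigenvalues $1$ and $1+\lambda\ge\frac12$. Every geodesic therefore has a unique point nearest to the origin. We place $t=0$ there and mark values at that point with a star. Then $r^2\ge r_*^2+t^2/2$, and so
\begin{equation}\label{eq:r}
\tfrac12(r_*+|t|)\le r\le r_*+|t| .
\end{equation}

\subsection{Curvature along distant geodesics}

\begin{lemma}\label{lem:average}
Along a geodesic with $s_*$ sufficiently large,
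\[
r_*\int_\R K\,dt\le-\pi(b-a)s_*^{-1-b}+O(s_*^{-2}).
\]
\end{lemma}

\begin{proof}
Write the velocity as $\sin\psi\,e_1\pm\cos\psi\,e_2$ with $|\psi|<\pi/2$. The sign is constant, since the geodesic is never radial. We have $\dot\psi=(1+\lambda)\cos\psi/r$, so by \eqref{eq:r} the angle $\psi$ increases from $-\pi/2$ to $\pi/2$. With $\psi$ as parameter,
\begin{equation}\label{eq:ode}
\frac{ds}{d\psi}=\frac{\tan\psi}{1+\lambda},\qquad
\frac{d\theta}{d\psi}=\frac{\pm A^{-1}+\eta U\tan\psi}{1+\lambda}.
\end{equation}

Put $\eps=1/s_*$ and $\Lambda=1-\log\cos\psi$. Since $s\ge s_*$, we have $\lambda=O(\eps)$ along the whole geodesic. The first equation gives $s-s_*=(1+O(\eps))(\Lambda-1)$. Consequently
\[
r\cos\psi=r_*e^{O(\eps\Lambda)},\qquad A-A_*=O(\eps\Lambda),\qquad \beta-\beta_*,\ \eta-\eta_*=O(\eps^2\Lambda).
\]
The second equation then gives
\begin{equation}\label{eq:theta}
\theta=\theta_*\pm\psi/A_*+O(\eps\Lambda).
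\end{equation}
By \eqref{eq:K},
\[
r^2K=-\beta_*+\eta_*\cos2k(\theta_*\pm\psi/A_*)+O(\eps^2\Lambda).
\]
For small $\eps$ we also have
\[
\frac{r_*}{r^2}\,\frac{dt}{d\psi}=\frac{r_*}{(1+\lambda)\,r\cos\psi}=1+O\bigl(\eps\Lambda e^{\Lambda/2}\bigr).
\]
The function $\Lambda e^{\Lambda/2}$ is integrable in $\psi$, and $r^2K=O(\eps)$. Therefore
\[
r_*\int_\R K\,dt=-\pi\beta_*+\eta_*\int_{-\pi/2}^{\pi/2}\cos2k(\theta_*\pm\psi/A_*)\,d\psi+O(\eps^2).
\]
The cosine integrates to zero over any interval of length $\pi A_*$. So the last integral is at most $\pi(1-A_*)=\pi\eps^b$. Finally, $\beta_*\ge b\eps^{1+b}$ and $0\le\eta_*\le a\eps$.
\end{proof}

\subsection{Absence of conjugate points}
We use the following variant of the classical nonoscillation criteria of Hille and Wintner.

\begin{lemma}\label{lem:hardy}
Let $\rho>0$ and $0<\delta\le1/6$. Suppose that $|\kappa(t)|\le\delta(\rho+|t|)^{-2}$ and $\int_\R\kappa\le-8\delta^2/\rho$. Then $\int_\R(\dot u^2-\kappa u^2)>0$ for every nonzero Lipschitz function $u$ with compact support.
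\end{lemma}

\begin{proof}
Put $Q(t)=\int_t^\infty\kappa$ for $t>0$ and $Q(t)=-\int_{-\infty}^t\kappa$ for $t<0$. Then $|Q|\le\delta/(\rho+|t|)$. Integrating by parts on each half-line gives
\[
\int\kappa u^2=u(0)^2\!\int\kappa+2\!\int Qu\dot u
\le-\frac{8\delta^2}\rho u(0)^2+\frac12\int\dot u^2+2\delta^2\!\int\frac{u^2}{(\rho+|t|)^2}.
\]
By Hardy's inequality for $u-u(0)$, the last integral is at most $4u(0)^2/\rho+8\int\dot u^2$. Thus $\int\kappa u^2\le(\frac12+16\delta^2)\int\dot u^2<\int\dot u^2$.
\end{proof}

\begin{prop}\label{prop:ncp}
If $s_1$ is large enough, then $g$ has no conjugate points.
\end{prop}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:r}, we have $|K|\le Cs_*^{-1}(r_*+|t|)^{-2}$ along a geodesic with large $s_*$. Since $a<b<1$, Lemma~\ref{lem:average} allows us to apply Lemma~\ref{lem:hardy} with $\kappa=K$, $\rho=r_*$ and $\delta=C/s_*$. Hence there is $R_0$, independent of $s_1$, such that the index form is positive definite on every geodesic with $r_*\ge R_0$. We may assume that $f''>0$ on $[R_0,\infty)$.

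Now take $s_1\ge\log4R_0$. For $s\le s_1$ we have $K=-f''/f\le0$, and $K\le-c_0<0$ for $R_0\le r\le4R_0$. For $s\ge s_1$ we have $K\le C/(s_1r^2)$. Fix a positive $\delta\le\min\{1/100,\,9c_0R_0^2\}$. Along a geodesic with $0\le r_*\le R_0$, \eqref{eq:r} gives
\[
K\le\kappa(t):=\frac{9C/s_1-\delta\,\mathbf 1_{[2R_0,3R_0]}(t)}{(R_0+|t|)^2},
\qquad R_0\int_\R\kappa=\frac{18C}{s_1}-\frac\delta{12}.
\]
For large $s_1$, Lemma~\ref{lem:hardy} applies to $\kappa$ with $\rho=R_0$. So the index form is positive definite on these geodesics as well.
\end{proof}

\section{Proofs of Theorems \ref{thm:flat}, \ref{thm:quant} and \ref{thm:example}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Every foliation of a Riemannian plane by lines is homeomorphic to the standard foliation of $\R^2$ \cite{GG23}. So the leaves are the fibers of a continuous open map $F:M\to\R$. Let $\gamma_r$ and $\sigma_r$ be the leaves on which $F$ attains its maximum and its minimum over $\overline B(p,r)$. Both are at distance exactly $r$ from $p$, and the strip $S_r$ between them contains the ball.

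If $\nu(M)=\infty$, Lemma~\ref{lem:infinite} gives five pairwise disjoint half-planes $H(\ell)$. They all meet $S_r$ for large $r$, contradicting Proposition~\ref{prop:sub}(1). Hence $\Theta=2\pi\nu(M)$ is finite. Let $J_\pm^r$ be the two arcs associated with $S_r$. By Lemma~\ref{lem:shadows}(1),
\begin{equation}\label{eq:gap}
\lim_{r\to\infty}\bigl(\mu_r(J_+^r)+\mu_r(J_-^r)\bigr)=\Theta-2\pi .
\end{equation}

Let $\delta=q\pi-j\Theta>0$, with integers $q\ge1$ and $j\ge0$. We claim that
\begin{equation}\label{eq:arith}
\Theta-2\pi\le2\delta .
\end{equation}
Otherwise there is $\eps>0$ such that, for every large $r$, one of the two arcs $J=J^r_\pm$ has $\mu_r(J)\ge\delta+\eps$. Proposition~\ref{prop:persist} then gives $\liminf_R\mu_R(J)\ge\delta$, contradicting Proposition~\ref{prop:sub}(2).

In particular, \eqref{eq:arith} holds for every nonzero remainder $\delta$ of $q\pi$ modulo $\Theta$. If $\Theta/\pi$ were irrational, these remainders would be arbitrarily small, forcing $\Theta=2\pi$, which is absurd. So $\pi\Z+\Theta\Z=(\pi/n)\Z$ for some integer $n\ge1$, and $\pi/n$ is one of the remainders.

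The number $\Theta-2\pi$ is a nonnegative multiple of $\pi/n$, and it is at most $2\pi/n$ by \eqref{eq:arith}. Thus $\nu(M)$ equals $1$, $1+1/(2n)$ or $1+1/n$. In the first case $M$ is flat by \cite[Theorem~1]{BE13}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The hypothesis implies \eqref{eq:sub}, so $\nu(M)<\infty$ and \eqref{eq:gap} holds. By Proposition~\ref{prop:width}, every arc $J_\pm^r$ is a point. Hence $\Theta=2\pi$, and $M$ is flat by \cite[Theorem~1]{BE13}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take the metric \eqref{eq:metric} with $s_1$ as in Proposition~\ref{prop:ncp}. The reflections $\theta\mapsto-\theta$ and $\theta\mapsto\Theta/2-\theta$ are isometries. Their fixed sets are two perpendicular lines through the origin, namely $\gamma_0=\{\theta=0,\Theta/2\}$ and $\ell=\{\theta=\pm\Theta/4\}$.

Consider the lines perpendicular to $\ell$. They cover the plane, since every point has a nearest point on $\ell$. They are disjoint, because the mirror image of an intersection point would be a second one. Along each of them the curvature is an even function of the distance from $\ell$. So the normal Jacobi field with value $1$ and derivative $0$ at $\ell$ is even, and it cannot vanish, as it would then vanish twice. Thus the normal exponential map of $\ell$ is a diffeomorphism, and these lines form a smooth foliation containing $\gamma_0$.

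Parametrize the leaves by signed distance from $\ell$, positive on the side of $\theta=0$. By symmetry and the triangle inequality, it suffices to estimate $d(\sigma(t),\gamma_0(t))$ as $t\to+\infty$ for a leaf $\sigma$ starting at $(r_*,\Theta/4)$. This is its nearest point to the origin. Since $\sigma$ does not meet $\gamma_0$, we have $\theta>0$ along it.

Suppose first that $\eps=1/s_*$ is small and positive. Apply \eqref{eq:theta} at the point where $\psi>0$ and $\cos\psi=\eps$. Since $\Theta/4=\pi/2+\pi/(2k)$ and $1/A_*\ge1+\eps^b$, we obtain
\[
\theta\le\frac\pi{2k}-\frac\pi2\eps^b+O\bigl(\eps\log(1/\eps)\bigr)<\frac\pi{2k}.
\]
By \eqref{eq:ode}, $d\theta/ds<\eta U(\theta)$. So from this point on $\theta$ stays in $(0,\pi/(2k))$, and
\[
\frac d{ds}\log\tan k\theta\le-\eta(s).
\]
As $\eta=a/s$ for large $s$, it follows that $\theta=O(s^{-a})$. A leaf with smaller $r_*$ lies between $\gamma_0$ and such a leaf, so it obeys the same bound.

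The circular arc from $\sigma(t)$ to $\gamma_0(r)$ has length at most $r\theta$, and $|r-t|\le r_*$. Therefore $d(\sigma(t),\gamma_0(t))=O(t/(\log t)^a)$.
\end{proof}

\begin{remark}\label{rem:uniform}
Sublinear divergence does imply flatness if it is uniform in the following sense: there are a constant $C$ and a function $w_0(t)=o(t)$ such that
\[
d(\gamma(t),\sigma)\le Cr+w_0(|t|)
\]
whenever $\gamma(0)$ and $\sigma$ are within distance $r$ of $p$. Indeed, $\nu(M)<\infty$ by Theorem~\ref{thm:quant}. Along a sequence of scales, $\gamma_r$ and $\sigma_r$ converge to two lines of $C_\Theta$, the first staying within distance $C$ of the second. Their shadows are disjoint arcs of length $\pi$ with the same endpoints, so $\Theta=2\pi$.
\end{remark}

\begin{thebibliography}{Hop48}

\bibitem[BE13]{BE13}
V.~Bangert and P.~Emmerich, \emph{Area growth and rigidity of surfaces without conjugate points}, J. Differential Geom. \textbf{94} (2013), 367--385.

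\bibitem[BK91]{BK91}
K.~Burns and G.~Knieper, \emph{Rigidity of surfaces with no conjugate points}, J. Differential Geom. \textbf{34} (1991), 623--650.

\bibitem[Bur92]{Bur92}
K.~Burns, \emph{The flat strip theorem fails for surfaces with no conjugate points}, Proc. Amer. Math. Soc. \textbf{115} (1992), 199--206.

\bibitem[CG26]{CG26}
J.~Chen and J.~Ge, \emph{The parallel postulate characterizes the Euclidean plane}, arXiv:2611.27197 (2026).

\bibitem[Ge26]{Ge26}
J.~Ge, \emph{The Burns--Knieper conjecture}, arXiv:2612.18642 (2026).

\bibitem[GG23]{GG23}
J.~Ge and L.~Guijarro, \emph{Bounded distance geodesic foliations in Riemannian planes}, J. Reine Angew. Math. \textbf{798} (2023), 293--306; arXiv:2012.09871.

\bibitem[Hop48]{Hop48}
E.~Hopf, \emph{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 47--51.

\bibitem[Shi96]{Shi96}
T.~Shioya, \emph{Geometry of total curvature}, Actes de la Table Ronde de G\'eom\'etrie Diff\'erentielle (Luminy, 1992), S\'emin. Congr. \textbf{1}, Soc. Math. France, Paris, 1996, 561--600.

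\end{thebibliography}
\end{document}
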